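\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{array}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp two-weight Hardy inequalities by one test function]{Sharp constants for two-weight Hardy inequalities by one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_*$ be the norm of the Hardy operator from $L^p(\sigma)$ to $L^q(\omega)$, where $1<p<\infty$ and both measures may have atoms. Let $\cA$ be the Maz'ya--Rozin functional and $\cB$ its Stieltjes form. Kanjilal (2026) determined the best factor in $C_*\le\kappa_{p,q}\cA$ for $0<q<p$ and proved $C_*\ge\cB\ge\cA$ for $1\le q<p$. We give a short proof of both theorems. One explicit test function for the adjoint operator yields $C_*\ge\cB$ when $q\ge1$. The same computation, with its inequalities reversed, yields $C_*\le\cB$ when $q\le1$. Combined with a classical factorization of Maz'ya, this places $C_*$ between two sharp multiples of $\cB$. We also give short proofs of Kanjilal's bounds for the best lower factor when $q<1$ and of the theorem of Li and Mao (2020) for $p\le q$. The only inequalities we quote are those of H\"older, Jensen and Hardy.
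\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and write $p'=p/(p-1)$. By Hardy's inequality \cite[Theorem 327]{HLP52}, the primitive $F(t)=\int_0^tf$ of a function $f\ge0$ on $(0,\infty)$ satisfies
\begin{equation}\label{eq:hardy}
\|F/t\|_p\le p'\,\|f\|_p ,
\end{equation}
and $p'$ cannot be lowered. The two-weight problem concerns the norm $C_*$ of $g\mapsto\int_{(0,x]}g\,d\sigma$ from $L^p(\sigma)$ to $L^q(\omega)$. For $p\le q$ this norm is comparable to a supremum $B$, by work of Muckenhoupt \cite{Mu72}, Bradley \cite{Br78} and others. For $q<p$ it is comparable to an integral $\cA$. This was shown by Maz'ya and Rozin for $q\ge1$, see \cite[Section 1.3.3]{Ma11}, and by Sinnamon \cite{Si91} for $q<1$. Elementary proofs, without the best constants, are due to Sinnamon and Stepanov \cite{SS96} and to Gogatishvili and Pick \cite{GP25}. Sinnamon \cite{Si22} reduced the problem for general measures to a normal form that depends on one monotone function.

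For $p\le q$ the best factor in the comparison was found by Li and Mao \cite{LM20}, see also \cite{KW21,Si22}. It comes from Bliss's inequality \cite{Bl30}. For $q<p$ Kanjilal \cite{Ka26} recently found the best upper factor. For $1\le q<p$ he also proved $C_*\ge\cB\ge\cA$, where $\cB$ is a Stieltjes form of $\cA$. His upper bounds treat $q\le1$ and $q\ge1$ separately, after the atoms of $\sigma$ have been split. His lower bound needs a third argument. It uses extremal functions for atomic $\omega$, their Euler--Lagrange equation, a differential inequality for the norm, an induction over the atoms and a discretization. He notes that he knows no proof of $C_*\ge\cA$ by a test function when $1<q<p$.

Our aim is a simpler proof of these theorems. It rests on the observation that the upper bound for $q\le1$ and the lower bound for $q\ge1$ are the same inequality. A test function for the adjoint operator bounds the norm from below when $q\ge1$, by H\"older's inequality. When $q<1$, H\"older's inequality reverses, and the test function bounds the norm from above. We exhibit a function for which both bounds equal $\cB$ (Proposition~\ref{prop:one}). This replaces the whole variational argument and the separate proof for $q\le1$.

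Proposition~\ref{prop:one} is the new step. The other ideas are borrowed. The reduction in Section~\ref{sec:tools} is Sinnamon's normal form \cite{Si22}, which also appears in \cite{Ka26} as a quantile coupling. The factorization in Proposition~\ref{prop:K} is Maz'ya's. Our test function is a power of an auxiliary function that serves as a H\"older weight in \cite{SS96}. The proof of Bliss's inequality is a one-dimensional version of the transport argument of Cordero-Erausquin, Nazaret and Villani \cite{CNV04}, compare Nguyen \cite{Ng15}. All of these steps are proved below.

Section~\ref{sec:statement} gives the statements and Section~\ref{sec:tools} the reduction. Sections~\ref{sec:pleq} and \ref{sec:qlp} deal with $p\le q$ and $q<p$, and neither depends on the other. Section~\ref{sec:remarks} closes with two remarks.

\section{Statement of the problem and results}\label{sec:statement}

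Let $\sigma$ and $\omega$ be Borel measures on $(0,\infty)$, and put
\[
S(x)=\sigma((0,x]),\qquad W(x)=\omega([x,\infty)),\qquad H_\sigma g(x)=\int_{(0,x]}g\,d\sigma .
\]
The only assumptions are that $S(x)<\infty$ for all $x>0$ and that $\omega$ is $\sigma$-finite. For $1<p<\infty$ and $0<q<\infty$ let
\[
C_*=\sup\big\{\|H_\sigma g\|_{L^q(\omega)}:\ g\ge0,\ \|g\|_{L^p(\sigma)}\le1\big\}\in[0,\infty].
\]
We set $1/q'=1-1/q$, which is negative for $q<1$, and $0\cdot\infty=0$.

\subsection{The classical criterion for \texorpdfstring{$p\le q$}{p <= q}}
Put $B=\sup_{y>0}W(y)^{1/q}S(y)^{1/p'}$ and $k_{p,p}=p^{1/p}(p')^{1/p'}$. For $p<q$, with $\mathrm B$ the Beta function, put
\[
\varrho=\frac qp-1,\qquad k_{p,q}=\Big(\frac{\varrho}{\mathrm B(1/\varrho,(q-1)/\varrho)}\Big)^{1/p-1/q}.
\]

\begin{theorem}\label{thm:pleq}
If $1<p\le q<\infty$, then $B\le C_*\le k_{p,q}B$, and no smaller factor can replace $k_{p,q}$.
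\end{theorem}

This is the theorem of Li and Mao \cite{LM20} in the form given in \cite{KW21} and \cite[Theorem 2.1]{Ka26}. We follow the short deduction from Bliss's inequality in \cite{Si22}, and we prove Bliss's inequality as well.

\subsection{Sharp constants for \texorpdfstring{$q<p$}{q < p}}
For $0<q<p$ let $1/r=1/q-1/p$, $\alpha=r/p'$ and $\beta=r/q$. Then
\begin{equation}\label{eq:exponents}
\beta=\frac p{p-q},\qquad\beta-1=\frac rp=(p'-1)\alpha,\qquad\alpha-1=\frac r{q'}=(q-1)\beta .
\end{equation}
The two functionals are
\[
\cA=\Big(\int W^{\beta-1}S^\alpha\,d\omega\Big)^{1/r},\qquad\cB=\Big(\int W^\beta\,d(S^\alpha)\Big)^{1/r}.
\]
Let $\kappa_{p,q}=(r/q)^{1/r}$ if $q\le1$, and $\kappa_{p,q}=(p')^{1/p'}q^{1/p}$ if $q\ge1$.

\begin{theorem}\label{thm:sharp}
Let $1<p<\infty$ and $0<q<p$.
\begin{enumerate}
\item $C_*\le\kappa_{p,q}\cA$.
\item No smaller factor works in \textup{(1)}, even if $\sigma$ is required to be Lebesgue measure.
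\item If $q\ge1$, then $\cA\le\cB\le C_*$. All three numbers coincide when $\omega$ is a point mass.
\end{enumerate}
\end{theorem}

These are the main results of Kanjilal \cite[Theorems 2.5 and 2.6]{Ka26}. At $q=1$ they include his sharp estimate $\cA\le C_*\le(p')^{1/p'}\cA$. We derive them from a symmetric statement about $\cB$. Put
\[
K=q^{1/q}(p')^{1/q'}\alpha^{-1/r},\qquad\text{so that}\qquad\beta^{1/r}K=(p')^{1/p'}q^{1/p}.
\]

\begin{theorem}\label{thm:between}
Let $1<p<\infty$ and $0<q<p$. Then
\[
\cB\le C_*\le K\cB\quad(q\ge1),\qquad\qquad K\cB\le C_*\le\cB\quad(q\le1).
\]
Each of the four factors is best possible.
\end{theorem}

The number $K\cB$ is the functional $C_0$ of \cite{Si22}. For weights, the two bounds that involve $K$ are those of Maz'ya \cite{Ma11} and Sinnamon \cite{Si91}. The two bounds with factor $1$ are due to Kanjilal. The one for $q\le1$ is implicit in his proof of \cite[Theorem 2.5]{Ka26}.

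It remains to bound $C_*/\cA$ from below when $q<1$. Let $\lambda_{p,q}$ be the infimum of this ratio over all pairs with $0<\cA<\infty$, and let
\[
\lambda^\flat_{p,q}=q^{1/p}\Big(\frac{p-q}{p-1}\Big)^{1/p'},\qquad\lambda^\sharp_{p,q}=\inf_{0<z<1}\frac{(1-z^q)^{1/p}(1-z^{p'})^{1/p'}}{1-z}.
\]

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$ and $0<q<p$. Then $C_*\ge\lambda^\flat_{p,q}\cA$. If $q<1$, then $\lambda_{p,q}\le\lambda^\sharp_{p,q}<1$.
\end{theorem}

This is \cite[Theorem 2.7(1) and (2)]{Ka26}. Theorems~\ref{thm:sharp} and \ref{thm:lower} imply the two-sided estimate of \cite{SS96} for general measures, which is \cite[Theorem 2.2]{Ka26}. We do not revisit the numerical example \cite[Theorem 2.7(3)]{Ka26}, nor the endpoint cases and the discrete criterion treated there.

\section{Tools}\label{sec:tools}

From now on $f$ is a nonnegative function in $L^p(0,\infty)$ and $F(t)=\int_0^tf$. The monotone function $F^q$ is absolutely continuous on bounded intervals. Its derivative is $qF^{q-1}f$, read as $0$ where $F=0$. Every integration by parts below is the identity
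\[
\int_0^\infty\Big(\int_0^tu\Big)v(t)\,dt=\int_0^\infty u(t)\Big(\int_t^\infty v\Big)dt\qquad(u,v\ge0).
\]
This is Tonelli's theorem, so there are no boundary terms to check.

\subsection{The normal form}
For a nonincreasing $b\colon(0,\infty)\to[0,\infty]$ define
\[
N(b)=\sup_{\|f\|_p\le1}\Big(\int_0^\infty b\,(F^q)'\,dt\Big)^{1/q},\qquad M(b)=\Big(\int_0^\infty b^\beta\,d(t^\alpha)\Big)^{1/r}.
\]
The second quantity is used only for $q<p$. The \emph{profile} of the pair $(\sigma,\omega)$ is $b(t)=\omega(\{S\ge t\})$. Its generalized inverse is the parameter of \cite{Si22}.

\begin{lemma}\label{lem:normal}
Let $b$ be the profile of $(\sigma,\omega)$. Then $C_*=N(b)$. If $q<p$, then $\cB=M(b)$.
\end{lemma}

\begin{proof}
For $0<t<S(\infty)$ let $Q(t)$ be the least $x$ with $S(x)\ge t$. Then $Q(t)\le x$ exactly when $t\le S(x)$. Hence $Q$ carries $dt$ to $\sigma$ and $d(t^\alpha)$ to $d(S^\alpha)$. Moreover $b=W\circ Q$ on $(0,S(\infty))$, and $b(t)=0$ for $t>S(\infty)$. This gives $\cB=M(b)$.

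Let $Ug=g\circ Q$, extended by zero. The map $U$ preserves positivity and the $L^p$ and $L^{p'}$ norms, and $U\one_{(0,x]}=\one_{(0,S(x)]}$ almost everywhere. Given $g\ge0$, the function $f=Ug$ has the same norm and satisfies $H_\sigma g=F\circ S$. Given $f\ge0$, let $g=U^*f$, where $U^*$ is the adjoint of $U\colon L^{p'}(\sigma)\to L^{p'}(0,\infty)$. Then $g\ge0$ and $\|g\|_{L^p(\sigma)}\le\|f\|_p$, and again $H_\sigma g=F\circ S$. Finally, Tonelli's theorem gives
\begin{equation}\label{eq:layer}
\int F(S(x))^q\,d\omega(x)=\int_0^\infty b\,(F^q)'\,dt .
\end{equation}
Therefore $C_*=N(b)$.
\end{proof}

Call a nonincreasing $b\not\equiv0$ \emph{regular} if it is Lipschitz and vanishes for large $t$. We then write $w=-b'$, so that $\int b\,(F^q)'=\int F^qw$. Every nonincreasing $b\not\equiv0$ is, almost everywhere, the increasing limit of the regular functions
\[
b_n(t)=n\int_t^{t+1/n}\min(b(s),n)\,\one_{(0,n)}(s)\,ds .
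\]
Such moving averages are also used in \cite{Si22}. By monotone convergence,
\begin{equation}\label{eq:approx}
N(b_n)\uparrow N(b),\qquad M(b_n)\uparrow M(b).
\end{equation}

\subsection{The two functionals}

\begin{lemma}\label{lem:AB}
If $q<p$, then $\cA\le\cB\le\beta^{1/r}\cA$. If $b$ is regular, then $b$ is the profile of the pair $(dx,w\,dx)$, and $\cB=\beta^{1/r}\cA$ for this pair.
\end{lemma}

\begin{proof}
For $\tau>0$ the set $\{W\le\tau\}$ is empty or an increasing union of half-lines of measure at most $\tau$. Thus $\omega(\{x\ge y:W(x)>\tau\})\ge W(y)-\tau$. Multiply by $(\beta-1)\tau^{\beta-2}$ and integrate over $0<\tau<W(y)$. This gives the left half of
\[
\frac1\beta\,W(y)^\beta\le\int_{[y,\infty)}W^{\beta-1}\,d\omega\le W(y)^\beta .
\]
The right half holds because $W$ is nonincreasing. Integration against $d(S^\alpha)(y)$ turns the middle term into $\cA^r$. For the pair $(dx,w\,dx)$ we have $S(x)=x$ and $W=b$, and the left half is an equality by the chain rule.
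\end{proof}

\section{The case \texorpdfstring{$p\le q$}{p <= q}}\label{sec:pleq}

\begin{proposition}[Hardy, Bliss]\label{prop:bliss}
If $1<p\le q<\infty$, then $N(t^{-q/p'})=k_{p,q}$.
\end{proposition}

\begin{proof}
Put $m=1+q/p'$ and $I(F)=\int_0^\infty F^qt^{-m}\,dt$. Then $\int t^{-q/p'}(F^q)'\,dt=(q/p')I(F)$. For $p=q$ the claim is \eqref{eq:hardy} with its sharp constant.

Let $p<q$, so that $m+\varrho=q$. Put $F_0(s)=s(1+s^\varrho)^{-1/\varrho}$. Its derivative is $f_0=(F_0/s)^{q/p}$. The substitution $y=s^\varrho$ and the recursion for the Beta function give
\[
J:=\|f_0\|_p^p=\frac1\varrho\,\mathrm B\Big(\frac1\varrho,\frac{q-1}\varrho\Big),\qquad I(F_0)=\frac1\varrho\,\mathrm B\Big(\frac1\varrho+1,\frac{q-1}\varrho-1\Big)=\frac{p'}q\,J .
\]
Since $J^{1/q-1/p}=k_{p,q}$, it suffices to show that $f_0$ maximizes $I(F)^{1/q}/\|f\|_p$.

By density and Fatou's lemma we may take $f$ continuous, positive, bounded and integrable. Then $0<I(F)<\infty$, and we normalize $f$ by $I(F)=I(F_0)$. There is an increasing $C^1$ bijection $T$ of $(0,\infty)$ with
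\begin{equation}\label{eq:transport}
F^qt^{-m}=F_0(T)^q\,T^{-m}\,T'.
\end{equation}
It is obtained by matching the integrals of $F^qt^{-m}$ over $(0,t)$ and of $F_0^qs^{-m}$ over $(0,T(t))$. Put $D=(t^mT^\varrho)^{-1/p'}$ and $\psi=F^{m-1}D$. By \eqref{eq:transport}, $\psi^{p'}=(F_0(T)/T)^qT'$, so $\|\psi\|_{p'}^{p'}=J$. The function $D$ decreases to $0$. Integration by parts and the inequality of the arithmetic and geometric means give
\begin{align*}
\int f\psi\,dt&=\frac1m\int F^m(-D')\,dt=\frac1{mp'}\int F^mD\Big(\frac mt+\varrho\,\frac{T'}T\Big)dt\\
&\ge\frac q{mp'}\int F^mD\;t^{-m/q}\Big(\frac{T'}T\Big)^{\varrho/q}dt=\frac q{mp'}\int\Big(\frac{F_0(T)}T\Big)^mT'\,dt .
\end{align*}
In the last step we raised \eqref{eq:transport} to the power $m/q=1/p'+1/q$. The final expression does not depend on $f$. For $f=f_0$ we have $T(t)=t$ and $\psi=f_0^{p-1}$, and equality holds throughout. So the final expression equals $J$. H\"older's inequality now gives $J\le\|f\|_pJ^{1/p'}$, that is, $\|f\|_p\ge\|f_0\|_p$.
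\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pleq}]
The functions $g=\one_{(0,y]}$ give $B\le C_*$. Let $b$ be the profile. For $t<S(\infty)$ we have $b(t)=W(Q(t))$ and $t\le S(Q(t))$. Hence $b(t)\le B^qt^{-q/p'}$ almost everywhere. Lemma~\ref{lem:normal} and Proposition~\ref{prop:bliss} give $C_*\le k_{p,q}B$. Equality holds when $S(x)=x$ and $W(x)=x^{-q/p'}$.
\end{proof}

\section{The case \texorpdfstring{$q<p$}{q < p}}\label{sec:qlp}

In this section $0<q<p$. The sign $\gtrless$ stands for $\ge$ when $q\ge1$ and for $\le$ when $q<1$. The sign $\lessgtr$ stands for the opposite.

\subsection{The factor \texorpdfstring{$1$}{1}}

\begin{proposition}\label{prop:one}
If $b$ is regular, then $N(b)\gtrless M(b)$.
\end{proposition}

\begin{proof}
Write $N=N(b)$ and $M=M(b)$. We work on the bounded interval where $b>0$, and we set $G=0$ beyond it. Put
\[
\Phi(t)=\int_0^tb(s)^{\beta-1}\,d(s^\alpha),\qquad h=\Phi^{1/q'},\qquad G(t)=\int_t^\infty hw .
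\]
Integration by parts gives $\int\Phi w=M^r$ and $\int fG=\int Fhw$. We claim that
\begin{equation}\label{eq:key}
\int G^{p'}\,dt\gtrless M^r .
\end{equation}

The function $h$ is nondecreasing for $q\ge1$ and nonincreasing for $q<1$. Hence $G\gtrless hb$, and
\[
-(G^{p'})'=p'G^{p'-1}hw\gtrless h^{p'}(-b^{p'})'.
\]
Next let $\theta=p'/q'=1-1/\alpha$. The function $x\mapsto x^\theta$ is concave for $q\ge1$ and convex for $q<1$. By \eqref{eq:exponents}, $(\beta-1)\theta=\beta-p'$. Jensen's inequality for the probability measure $t^{-\alpha}d(s^\alpha)$ on $(0,t)$ gives
\[
t\,h(t)^{p'}=t^\alpha\big(t^{-\alpha}\Phi(t)\big)^\theta\gtrless\int_0^tb^{\beta-p'}\,d(s^\alpha).
\]
We combine the last two displays and integrate by parts twice:
\[
\int G^{p'}\,dt=\int t\,(-G^{p'})'\,dt\gtrless\int\Big(\int_0^tb^{\beta-p'}\,d(s^\alpha)\Big)(-b^{p'})'(t)\,dt=\int b^\beta\,d(s^\alpha).
\]
This is \eqref{eq:key}.

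Let $q\ge1$. For every $f$, H\"older's inequality gives
\[
\int fG=\int Fhw\le\Big(\int F^qw\Big)^{1/q}\Big(\int\Phi w\Big)^{1/q'}\le N\|f\|_p\,M^{r/q'}.
\]
The choice $f=G^{p'-1}$ and \eqref{eq:key} yield $M^{r/p'}\le NM^{r/q'}$. Since $r/p'-r/q'=1$, this says $M\le N$.

Let $q<1$ and $\|f\|_p\le1$. Then $F^q=(Fh)^q\Phi^{1-q}$. H\"older's inequality and \eqref{eq:key} give
\[
\int F^qw\le\Big(\int fG\Big)^q\Big(\int\Phi w\Big)^{1-q}\le M^{rq/p'+r(1-q)}=M^q .
\]
Thus $N\le M$.
\end{proof}

\subsection{The factor \texorpdfstring{$K$}{K}}
For a finite-valued $b$ put $\Gamma=(b\,t^{q-1})^{1/(p-q)}$. By \eqref{eq:exponents}, $\|\Gamma\|_p^p=M(b)^r/\alpha$. Consequently
\begin{equation}\label{eq:Gamma}
\int b\,(F^q)'=q\int\Gamma^{p-q}(F/t)^{q-1}f,\qquad q(p')^{q-1}\|\Gamma\|_p^{p-q}=K^qM(b)^q .
\end{equation}

\begin{proposition}\label{prop:K}
If $b$ is regular, then $N(b)\lessgtr KM(b)$.
\end{proposition}

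\begin{proof}
For $q\ge1$ and every $f$, H\"older's inequality and \eqref{eq:hardy} give
\[
\int\Gamma^{p-q}(F/t)^{q-1}f\le\|\Gamma\|_p^{p-q}\|F/t\|_p^{q-1}\|f\|_p\le(p')^{q-1}\|\Gamma\|_p^{p-q}\|f\|_p^q .
\]
For $q<1$ and $f=\Gamma$ both inequalities reverse. Indeed, H\"older's inequality gives
\[
\|\Gamma\|_p^{p-q+1}\le\|F/t\|_p^{1-q}\int\Gamma^{p-q+1}(F/t)^{q-1},
\]
and \eqref{eq:hardy} is now raised to the negative power $q-1$. In both cases \eqref{eq:Gamma} finishes the proof.
\end{proof}

\subsection{Optimality and the proofs of Theorems~\ref{thm:between} and \ref{thm:sharp}}

\begin{lemma}\label{lem:examples}
For regular $b$, the ratio $N(b)/M(b)$ comes arbitrarily close to $1$ and to $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx} we may use any nonincreasing $b$ with $N(b)$ and $M(b)$ positive and finite. For $b=\one_{(0,1)}$ both equal $1$.

Now let $0<\varepsilon<\alpha$, $\delta=(\alpha-\varepsilon)/\beta$ and $b=t^{-\delta}\one_{(0,1)}$. Then $\Gamma^p=t^{\varepsilon-1}\one_{(0,1)}$ and $M(b)^r=\alpha/\varepsilon$. For $f=\Gamma$ we have $F/t=\Gamma/a$ on $(0,1)$, where $a=1/p'+\varepsilon/p$. So \eqref{eq:Gamma} gives
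\[
N(b)^q\ge(ap')^{1-q}K^qM(b)^q .
\]
Conversely, let $\|f\|_p\le1$. Since $\delta\le q/p'$, H\"older's inequality, \eqref{eq:hardy} and \eqref{eq:Gamma} give
\[
\int b\,(F^q)'=F(1)^q+\delta\int(F/t)^q\,\Gamma^{p-q}\le1+K^qM(b)^q .
\]
As $\varepsilon\downarrow0$ we have $ap'\to1$ and $M(b)\to\infty$. Hence $N(b)/M(b)\to K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Propositions~\ref{prop:one} and \ref{prop:K} extend to every nonincreasing $b$ by \eqref{eq:approx}, the case $b\equiv0$ being trivial. Apply them to the profile and use Lemma~\ref{lem:normal}. At $q=1$ we have $K=1$, so the two statements agree. Every regular $b$ is a profile, so Lemma~\ref{lem:examples} shows that the factors are best possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $\kappa_{p,q}=\beta^{1/r}$ for $q\le1$ and $\kappa_{p,q}=\beta^{1/r}K$ for $q\ge1$. So (1) and the inequalities in (3) follow from Theorem~\ref{thm:between} and Lemma~\ref{lem:AB}. For a regular $b$ the pair $(dx,w\,dx)$ has $C_*/\cA=\beta^{1/r}N(b)/M(b)$. Hence Lemma~\ref{lem:examples} gives (2). If $\omega$ is a mass $c$ at the point $y$, then $\cA$, $\cB$ and $C_*$ all equal $c^{1/q}S(y)^{1/p'}$.
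\end{proof}

\subsection{The lower factor for \texorpdfstring{$0<q<1$}{0 < q < 1}}
The first half of the next proof passes through the functional of Persson and Stepanov \cite{PS02}. The second half uses geometric sequences of atoms, as in \cite{Ka26}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b$ be the profile. We may assume $b\not\equiv0$ and $C_*<\infty$. Let $b_n$ be as in \eqref{eq:approx}, and put $R_n(t)=\int_0^tb_n^{p'-1}$ and $\gamma=\alpha/q=(p-1)/(p-q)$. Take $F=R_n^\gamma$. Since $(\gamma-1)p=\alpha-1$, its derivative $f$ satisfies
\[
f^p=\gamma^pR_n^{\alpha-1}b_n^{p'}=(\lambda^\flat_{p,q})^{-p}\,b_n\,(F^q)'.
\]
In particular $f\in L^p$, so $E_n=\int b\,(F^q)'$ is finite. As $b_n\le b$, we obtain $E_n^{1/q}\le C_*E_n^{1/p}/\lambda^\flat_{p,q}$. Thus $\lambda^\flat_{p,q}E_n^{1/r}\le C_*$. By \eqref{eq:layer} and monotone convergence,
\[
E_n\uparrow\int\Big(\int_0^{S(x)}b^{p'-1}\,dt\Big)^\alpha d\omega(x)\ge\int\big(S\,W^{p'-1}\big)^\alpha d\omega=\cA^r ,
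\]
because $b(t)\ge W(x)$ for $t\le S(x)$. This proves the first claim.

Now let $q<1$ and $0<z<1$. At each point $i=1,\dots,n$ let $\sigma$ have mass $z^{-ip'}$ and let $\omega$ have mass $z^{iq}$. For $\|g\|_{L^p(\sigma)}\le1$, two applications of H\"older's inequality give
\[
\|H_\sigma g\|_{L^q(\omega)}\le n^{1/q-1}\sum_iz^iH_\sigma g(i)\le\frac{n^{1/q-1}}{1-z}\sum_jg(j)\,z^{-jp'/p}\le\frac{n^{1/r}}{1-z}.
\]
On the other hand,
\[
\frac{\cA^r}n=\frac1n\sum_{i=1}^n\Big(\frac{1-z^{q(n+1-i)}}{1-z^q}\Big)^{r/p}\Big(\frac{1-z^{ip'}}{1-z^{p'}}\Big)^{r/p'}\longrightarrow(1-z^q)^{-r/p}(1-z^{p'})^{-r/p'}
\]
as $n\to\infty$. Hence $\lambda_{p,q}\le\lambda^\sharp_{p,q}$. Finally $\lambda^\sharp_{p,q}\le(1-z^q/p)/(1-z)$ by Bernoulli's inequality, and this is less than $1$ for small $z$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[The role of Jensen's inequality]
The obvious estimate for $\Phi$ is $\Phi(t)\ge b(t)^{\beta-1}t^\alpha$. If it is used in place of Jensen's inequality, then \eqref{eq:key} acquires the factor $(p-q)/(p-1)$ on the right. This is a loss for every $q\ne1$. Jensen's inequality keeps $b$ under the integral sign, and the final integration by parts is then exact.
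\end{remark}

\begin{remark}[Atoms]
Kanjilal observed that for $q<1$ the lower factor of \cite{Si91} in front of $\cA$ fails when $\omega$ has atoms. By Theorem~\ref{thm:between}, the same bound written as $C_*\ge K\cB$ holds for all measures. Atoms enter only through the ratio $\cB/\cA$ in Lemma~\ref{lem:AB}. The exact value of $\lambda_{p,q}$ for $q<1$ is not determined here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl30} G. A. Bliss, \emph{An integral inequality}, J. London Math. Soc. \textbf{5} (1930), 40--46.

\bibitem{Br78} J. S. Bradley, \emph{Hardy inequalities with mixed norms}, Canad. Math. Bull. \textbf{21} (1978), 405--408.

\bibitem{CNV04} D. Cordero-Erausquin, B. Nazaret and C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{GP25} A. Gogatishvili and L. Pick, \emph{The two-weight Hardy inequality: a new elementary and universal proof}, arXiv:2109.15011.

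\bibitem{HLP52} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Ka26} S. Kanjilal, \emph{Sharp constants and martingale proofs for two-weight Hardy inequalities with general measures}, arXiv:2611.16007 (2026).

\bibitem{KW21} C. A. J. Klaassen and J. A. Wellner, \emph{Hardy's inequality and its descendants: a probability approach}, Electron. J. Probab. \textbf{26} (2021).

\bibitem{LM20} Y. Li and Y.-H. Mao, \emph{The optimal constant in generalized Hardy's inequality}, Math. Inequal. Appl. \textbf{23} (2020); arXiv:1808.04609.

\bibitem{Ma11} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Mu72} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{Ng15} V. H. Nguyen, \emph{Sharp weighted Sobolev and Gagliardo--Nirenberg inequalities on half-spaces via mass transport and consequences}, Proc. London Math. Soc. \textbf{111} (2015); arXiv:1307.1363.

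\bibitem{PS02} L.-E. Persson and V. D. Stepanov, \emph{Weighted integral inequalities with the geometric mean operator}, J. Inequal. Appl. \textbf{7} (2002), 727--746.

\bibitem{Si91} G. Sinnamon, \emph{Weighted Hardy and Opial-type inequalities}, J. Math. Anal. Appl. \textbf{160} (1991), 434--445.

\bibitem{Si22} G. Sinnamon, \emph{Hardy inequalities in normal form}, Trans. Amer. Math. Soc. \textbf{375} (2022), 961--995.

\bibitem{SS96} G. Sinnamon and V. D. Stepanov, \emph{The weighted Hardy inequality: new proofs and the case $p=1$}, J. London Math. Soc. (2) \textbf{54} (1996), 89--101.

\end{thebibliography}

\end{document}
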